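\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\Nm}{\mathop{\mathrm{Nm}}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Logarithmic mixing of affine random walks]{Logarithmic mixing of affine random walks on rings and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the mixing time of the Chung--Diaconis--Graham process $X_{n+1}=a_nX_n+b_n \pmod q$ when the random multiplier takes two multiplicatively independent values, such as $2$ and $3$. It is $\log q$ for every modulus $q$. Without two such values, a further factor of $\log\log q$ is needed for some increments and infinitely many moduli. The results extend to finite modules over rings of algebraic integers, and the multipliers need not be units. As a by-product, we confirm a conjecture of Dubail and Massouli\'e on walks driven by a hyperbolic matrix.
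\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Motivated by random number generation, Chung, Diaconis and Graham~\cite{CDG} asked how many steps the recursion
\begin{equation}\label{eq:walk}
X_{n+1}=a_nX_n+b_n \pmod q
\end{equation}
needs in order to become random, when the pairs $(a_n,b_n)$ are drawn independently from a fixed distribution. For $a_n=2$ and $b_n$ uniform on $\{-1,0,1\}$, they proved that $O(\log q\log\log q)$ steps suffice for all odd $q$, and that this many are needed when $q=2^m-1$. They also showed that $O(\log q)$ steps suffice for almost all odd $q$. Hildebrand~\cite{Hil06} studied the moduli $2^m-1$ for other increments. Eberhard and Varj\'u~\cite{EV} established a cutoff for the original process modulo almost every odd $q$. Assuming the Riemann hypothesis for Dedekind zeta functions, Breuillard and Varj\'u~\cite{BV} did so for most primes and most constant multipliers.

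Less is known when the multiplier is random. For positive integer multipliers, Hildebrand~\cite{Hil93} obtained the upper bound $O((\log q)^2)$ outside of degenerate cases, and $O(\log q\log\log q)$ under further hypotheses. He later showed that the multipliers $2$ and $1/2$, taken with equal probabilities, lead to the order $(\log q)^2$~\cite{Hil22}. As far as we know, it has remained open whether the factor $\log\log q$ is ever needed when $a_n$ is uniform on $\{2,3\}$ and $b_n$ is uniform on $\{-1,0,1\}$. Logarithmic mixing modulo every prime is known for a chain built from the inversion $x\mapsto 1/x$~\cite{HPX}. That result rests on expansion, which is not available for the solvable group of affine maps.

We show here that two independent multipliers always remove the factor $\log\log q$. Nonzero numbers $a,a'$ are \emph{multiplicatively independent} if $a^i(a')^j=1$, with $i,j\in\Z$, forces $i=j=0$. For a chain on a finite set $V$, we write $D_V(n)$ for the total variation distance to the stationary distribution after $n$ steps from the worst starting state.

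\begin{Thm}\label{t:integers}
Let $P$ and $Q$ be finitely supported probabilities on $\Z$ and $\Z\setminus\{0\}$, respectively. Suppose that the differences of elements of the support of $P$ generate $\Z$, and that the support of $Q$ contains two multiplicatively independent integers. Consider the chain \eqref{eq:walk} with independent $a_n\sim Q$ and $b_n\sim P$. There is a constant $C$ such that, for every $q\geq 3$, the chain has a unique stationary distribution and
\begin{align*}
D_{\Z/q\Z}(n)&\geq 1-q^{-1/2} &&\text{if } n\leq C^{-1}\log q,\\
D_{\Z/q\Z}(n)&\leq 1/\log q &&\text{if } n\geq C\log q.
\end{align*}
\end{Thm}

The stationary distribution is uniform if $q$ is prime to the multipliers. Theorem~\ref{t:integers} is a special case of a result about modules, which requires some notation.

\subsection*{The walk}
Let $K$ be a number field of degree $d$, let $R$ be an order in $K$ and let $\Lambda\subseteq K$ be a nonzero finitely generated $R$-module. The main example is $R=\Lambda=\Z$. The \emph{affine monoid} $\Aff(\Lambda)$ consists of the maps $x\mapsto ax+b$, with $a\in R$ and $b\in\Lambda$, under composition. Fix a finitely supported probability $\mu$ on $\Aff(\Lambda)$. We call the coefficients $a$ that occur in its support the \emph{multipliers}, and we always assume that they are nonzero. We do not assume that $a$ and $b$ are independent. Applying independent maps with law $\mu$ gives a random walk on each finite quotient module $V$ of $\Lambda$.

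A logarithmic lower bound comes from counting.

\begin{Prop}\label{p:lower}
There is a constant $B>1$ such that $D_V(n)\geq 1-B^n/|V|$ for all $n$ and all finite quotient modules $V$ of $\Lambda$.
\end{Prop}
\begin{proof}
The kernel of a multiplier $a$ on $V$ has order $|V/aV|\leq|\Lambda/a\Lambda|=|\Nm(a)|$. Hence there is a constant $B>1$ such that each state can be reached in one step from at most $B$ states. Let $S_x$ be the set of states reachable from $x$ in exactly $n$ steps. Then $\sum_{x}\pi(S_x)\leq B^n$ for any probability $\pi$ on $V$, and so $\pi(S_x)\leq B^n/|V|$ for some $x$.
\end{proof}

\subsection*{The hypotheses}
Let $\Gamma\leq K^\times$ be the group generated by the multipliers. Its torsion-free rank $r$ is the \emph{rank} of $\mu$. For an embedding $\sigma\colon K\to\mathbb C$, put $\lambda_\sigma=\E\log|\sigma(a)|$. We call $\sigma$ \emph{expanding} if $\lambda_\sigma>0$, \emph{contracting} if $\lambda_\sigma<0$ and \emph{isometric} if $|\sigma(a)|=1$ for every multiplier $a$. We say that $\mu$ is \emph{non-critical} if each embedding is of one of these three kinds. This is automatic if $K$ is $\mathbb Q$ or an imaginary quadratic field, and also if there is only one multiplier.

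Let $\Delta_m$ be the subgroup of $\Lambda$ generated by all differences $b-b'$ such that, for some $a$, both $ax+b$ and $ax+b'$ lie in the support of the convolution power $\mu^m$. Composing with one more map on the right, or on the left, shows that $\Delta_m\subseteq\Delta_{m+1}$ and that $a\Delta_m\subseteq\Delta_{m+1}$ for each multiplier $a$. So $\Delta=\bigcup_m\Delta_m$ is stable under the multipliers. A finite quotient module $V$ of $\Lambda$ is \emph{admissible} if $\Delta$ maps onto $V$. Under the hypotheses of Theorem~\ref{t:integers} we have $\Delta_1=\Z$, and every $\Z/q\Z$ is admissible.

Our main result is the following.

\begin{Thm}\label{t:main}
Suppose that $\mu$ is non-critical of rank $r\geq1$ and that the multipliers generate the field $K$. There is a constant $C$ such that, on every admissible module $V$ with $|V|\geq3$, the walk has a unique stationary distribution and satisfies $D_V(n)\leq1/\log|V|$ provided that:
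\begin{enumerate}
\item $n\geq C\log|V|$, if $r\geq2$;
\item $n\geq C\log|V|\log\log|V|$, if $r=1$.
\end{enumerate}
\end{Thm}

Theorem~\ref{t:integers} follows from the first item and Proposition~\ref{p:lower}. Here are some other cases.

\begin{example}
Choose at random between $x\mapsto2x+1$ and $x\mapsto3x+1$. Their two composites are $6x+3$ and $6x+4$, so $\Delta=\Z$. The mixing time on $\Z/q\Z$ therefore has order $\log q$ for all $q$. The same holds for the walk that chooses among $x\mapsto x+1$, $x\mapsto2x$ and $x\mapsto3x$, which is a coin-toss walk in the terminology of~\cite{AS}.
\end{example}

\begin{example}
Take $R=\Lambda=\Z[i]$, with multipliers $1+i$ and $2+i$ and an independent increment that is uniform on $\{0,1\}$. Then $\Delta=\Z[i]$. On $(\Z/q\Z)^2$, the walk applies one of the matrices
\[
\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad \begin{pmatrix}2&-1\\1&2\end{pmatrix}
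\]
and then adds a random bit to the first coordinate. Its mixing time has order $\log q$ for all $q$.
\end{example}

The distinction between the two items of Theorem~\ref{t:main} is a real one.

\begin{Thm}\label{t:rank.one}
Let $0\neq a\in R$ have no conjugate of absolute value $1$, and suppose that every multiplier has the form $\pm a^j$ with $j\geq0$. Suppose that the increment is independent of the multiplier and has a symmetric law $P$ with $P(0)>1/2$. Put $V_m=\Lambda/(a^m-1)\Lambda$. Then $\log|V_m|$ has order $m$. Moreover, there is $c>0$ such that, for $n\leq cm\log m$, the total variation distance between the walk on $V_m$ started at $0$ and the uniform distribution tends to $1$ as $m\to\infty$.
\end{Thm}

A set of nonzero integers without two multiplicatively independent elements lies in $\{\pm a^j\mid j\geq0\}$ for some integer $a\geq2$. Theorems~\ref{t:integers} and~\ref{t:rank.one} thus yield a characterization.

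\begin{Cor}
Let $Q$ be a finitely supported probability on $\Z\setminus\{0\}$. The following are equivalent.
\begin{enumerate}
\item For each $P$ as in Theorem~\ref{t:integers}, the chain \eqref{eq:walk} mixes in $O(\log q)$ steps for all $q$.
\item The support of $Q$ contains two multiplicatively independent integers.
\end{enumerate}
\end{Cor}

Dubail and Massouli\'e~\cite{DM} considered $X_{n+1}=AX_n+b_n$ on $(\Z/q\Z)^k$, where $A\in\mathrm{GL}_k(\Z)$ has no eigenvalue of absolute value $1$. They proved the upper bound $O(\log q\log\log q)$, improved it to $O(\log q)$ for almost all $q$, and conjectured that the latter bound is not valid for all $q$. Theorem~\ref{t:rank.one} confirms this for each such matrix.

\begin{Cor}\label{c:matrix}
Let $A\in\mathrm{GL}_k(\Z)$ have no eigenvalue of absolute value $1$, and let $b_n$ have a finitely supported symmetric law $P$ on $\Z^k$ with $P(0)>1/2$. There is $c>0$ such that, along an infinite sequence of moduli $q$, the distance from uniform after $\lfloor c\log q\log\log q\rfloor$ steps from $0$ tends to $1$.
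\end{Cor}

The proof of Theorem~\ref{t:main} shares its module setting, and a preliminary splitting by an idempotent, with the method that Ayyer and Steinberg~\cite{AS} used to compute eigenvalues. They treat the chain as a representation of the affine monoid of $V$. Idempotents separate the units from the non-units, and the composition factors are indexed by the orbits of the unit group on the dual module $\wh V$. On each factor, the translations act diagonally and the invertible dilations permute the characters. When the law of $b$ is invariant under units, all the characters in an orbit are multiplied by the same scalar, and the spectrum can be read off. A fixed law on $\Lambda$ has no such invariance on large quotients: it damps some characters of an orbit and barely affects others. Our task is to show that the dilations bring a character to the damped part of its orbit often enough. For $\Z/q\Z$, this walk on characters underlies the Fourier recursion in~\cite{Hil93}.

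As in~\cite{CDG}, a character is determined by the times at which it is damped, together with a bounded amount of information at each such time. The factor $\log\log q$ is the cost of recording the gaps between these times. We prove that, in rank at least two, the gaps cost only a bounded amount each, on average. The reason is that a long gap randomizes the position of the character, which makes further long gaps unlikely for a while. This principle appears in Tao's work on the Collatz map~\cite[Section~7]{Tao}, where it bounds an individual Fourier coefficient. We need it at all scales simultaneously. We obtain it from a potential that measures how badly a character is approximated by numbers of small height. The potential is used in the manner of the drift functions of Eskin and Margulis~\cite{EM}.

Section~\ref{sec:prelims} collects what we need about heights and random walks. In Section~\ref{sec:dual}, we pass to the dual module and analyze the gaps. Theorems~\ref{t:main} and~\ref{t:rank.one} and Corollary~\ref{c:matrix} are proved in Section~\ref{sec:mixing}.

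\section{Preliminaries on heights and random walks}
\label{sec:prelims}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. All constants depend only on $\Lambda$ and $\mu$ (and on $a$ in Theorem~\ref{t:rank.one}), and never on the finite module.

\subsection{Heights}
A reference for this subsection is~\cite[Chapter~1]{BG}. For $\alpha\in K$, let $h(\alpha)=\sum_v\log^+|\alpha|_v$, where $v$ runs over the places of $K$. The absolute values are normalized so that $h$ is $d$ times the absolute logarithmic Weil height. Then $h(0)=0$ and
\begin{equation}\label{eq:height}
h(\alpha\beta)\leq h(\alpha)+h(\beta),\qquad h(\alpha\pm\beta)\leq h(\alpha)+h(\beta)+d\log2.
\end{equation}
If $\alpha\neq0$, then $h(\alpha^{-1})=h(\alpha)$, and Liouville's inequality
\begin{equation}\label{eq:liouville}
e^{-h(\alpha)}\leq|\sigma(\alpha)|\leq e^{h(\alpha)}
\end{equation}
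holds for each embedding $\sigma$. By Northcott's theorem, a subset of $K$ of bounded height is finite.

We measure the distance between $A,A'\in\Gamma$ by $h(A/A')$. The product formula gives $h(A)=\frac12\sum_v\bigl|\log|A|_v\bigr|$. Hence $A\mapsto(\log|A|_v)_v$ maps $\Gamma$, with finite kernel and preserving distances, onto a lattice in a normed space of dimension $r$. The usual volume comparison in that space gives the following.

\begin{Prop}\label{p:cover}
Let $u>0$ and $t\geq1$. A subset of $\Gamma$ of diameter at most $tu$ is a union of at most $(5t)^r$ sets of diameter at most $u$.
\end{Prop}

\subsection{Random products}
Let $a_1,a_2,\ldots$ be the multipliers of independent maps with law $\mu$, and put $A_k=a_1\cdots a_k$ and $A_0=1$. Hoeffding's inequality gives, for $k\geq1$ and $y>0$,
\begin{equation}\label{eq:hoeffding}
\PP\bigl(\,\bigl|\log|\sigma(A_k)|-k\lambda_\sigma\bigr|\geq y\bigr)\leq2e^{-cy^2/k}.
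\end{equation}

If $\mu$ is non-critical and $r\geq1$, then some embedding is expanding. Indeed, $\sum_\sigma\lambda_\sigma=\E\log|\Nm(a)|\geq0$. So otherwise all embeddings would be isometric, and all multipliers would be roots of unity by Kronecker's theorem.

The next proposition is the only source of the hypothesis $r\geq2$.

\begin{Prop}\label{p:hit}
Suppose that $r\geq2$ and that $\sigma$ is expanding. If $A\in\Gamma$ and $y=\log|\sigma(A)|\geq0$, then
\[
\PP(A_k=A\text{ for some }k)\leq C(1+y)^{-1/3}.
\]
\end{Prop}
\begin{proof}
We may assume that $y$ is large. Note that $A_k=A$ forces $k\geq cy$. Let $S_k$ be the image of $A_k$ in $\Gamma/\text{torsion}\cong\Z^r$. This is a random walk whose possible steps generate $\Z^r$.

If there are $j+1$ affinely independent possible steps, then
\begin{equation}\label{eq:atom}
\max_v\PP(S_k=v)\leq Ck^{-j/2}.
\end{equation}
To see this, condition on the set of times at which one of these steps is taken, and on all the other steps. Except with probability $Ce^{-ck}$, there are at least $ck$ such times. Then $S_k$ determines a multinomial vector with $j+1$ cells and at least $ck$ trials, whose point probabilities are $O(k^{-j/2})$.

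Suppose first that all possible steps lie on an affine line. Since $r\geq2$, there are at least two of them and the line misses the origin. So some linear functional equals $1$ on all of them, and $A$ can be visited at only one value of $k$. By \eqref{eq:atom} with $j=1$, the probability of this visit is $O(y^{-1/2})$.

Otherwise, \eqref{eq:atom} holds with $j=2$. There are $O(y^{2/3})$ values $k\geq cy$ with $|k\lambda_\sigma-y|\leq k^{2/3}$, and each contributes $O(1/y)$. By \eqref{eq:hoeffding}, the other values contribute at most $\sum_{k\geq cy}2\exp(-ck^{1/3})=O(y^{-1/3})$.
\end{proof}

\subsection{Total variation}
Let $\overline D_V(n)$ be the largest total variation distance between the $n$-step distributions from two starting states. It is non-increasing in $n$. If $\overline D_V(n)<1$ for some $n$, then the stationary distribution is unique, and $D_V\leq\overline D_V$; see~\cite[Chapter~4]{LP}.

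If $X$ is a random element of a finite abelian group $U$, then the upper bound lemma of Diaconis and Shahshahani~\cite[Chapter~3]{Dia} says that its distance $D$ from the uniform distribution satisfies
\begin{equation}\label{eq:ubl}
4D^2\leq\sum_{1\neq\chi\in\wh U}|\E\chi(X)|^2.
\end{equation}

\section{The dual walk}
\label{sec:dual}

In this section, $\mu$ satisfies the hypotheses of Theorem~\ref{t:main}. We may assume that $\Delta\neq0$, as otherwise no nonzero module is admissible. Since $\Delta$ is stable under the multipliers, which generate $K$, it is a lattice of full rank in $K$. It is finitely generated, so $\Delta=\Delta_m$ for some $m$. Replacing $\mu$ by $\mu^m$ preserves the rank and non-criticality, and changes time by a constant factor. \emph{We therefore assume that $\Delta=\Delta_1$.} The hypothesis that the multipliers generate $K$ is not used again.

\subsection{Splitting off the non-units}
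We first use an idempotent, as in~\cite{AS}, to isolate the part of $V$ on which the multipliers are units.

\begin{Prop}\label{p:split}
Let $V\neq0$ be admissible. There is an admissible quotient $U$ of $V$, on which all multipliers act bijectively, such that
\[
\overline D_V(n+n')\leq2D_U(n)+|V|^{-2}
\]
for all $n\geq0$ and $n'\geq C\log|V|$. Here $D_U$ is measured from the uniform distribution.
\end{Prop}
\begin{proof}
Let $w$ be the product of the distinct multipliers. Some positive power of $w$ acts on $V$ as an idempotent $\varepsilon$, and $V=\varepsilon V\oplus(1-\varepsilon)V$. Put $U=\varepsilon V$ and $W=(1-\varepsilon)V$. Then $w$, and hence each multiplier, is bijective on $U\cong V/W$. Also, $w$ is nilpotent on $W$, and so $w^kW=0$ for $k=\lfloor\log_2|V|\rfloor$.

The positions at time $n$ of walks from two given states can be coupled so that their difference lies in $W$, except with probability $2D_U(n)$. Now apply the same $n'$ random maps to both. This multiplies the difference by the product of the $n'$ multipliers, which annihilates $W$ if each multiplier occurs at least $k$ times. By Hoeffding's inequality, that event fails with probability at most $|V|^{-2}$ when $n'\geq C\log|V|$.
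\end{proof}

For the rest of the section, fix an admissible module $U$ on which all multipliers are bijective, and a multiple $q\geq16$ of $|U|$.

\subsection{The action on the dual module}
Give $K_{\mathbb R}=K\otimes_{\mathbb Q}\mathbb R$ the norm $\|x\|=\max_\sigma|\sigma(x)|$, and let
\[
L=\{x\in K\mid\Tr(x\Delta)\subseteq\Z\}.
\]
The torus $K_{\mathbb R}/L$ is the character group of $\Delta$, via $\chi_x(b)=\exp(2\pi i\Tr(xb))$. A multiplier acts on characters by $(a\chi)(b)=\chi(ab)$, so that $a\chi_x=\chi_{ax}$. Since $\Delta$ maps onto $U$, the dual module $\wh U$ embeds in $q^{-1}L/L$.

Fix a bounded set $F$ of representatives for $K_{\mathbb R}/L$ that contains a neighborhood of $0$. Fix $0<\delta<1$ such that $\|x\|<\delta$ implies that $x\in F$ and that $ax\in F$ for each multiplier $a$. Neither choice depends on $U$. Call $x\in F$ \emph{active} if $\|x\|\geq\delta$.

Let $\Xi\subseteq F\cap q^{-1}L$ be the set of representatives of the non-trivial characters of $U$. Then $|\Xi|<q$. If $x$ is an element of $\Xi$, or a difference of two such elements, then a fixed integer multiple of $qx$ is an algebraic integer with conjugates of size $O(q)$. Hence
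\begin{equation}\label{eq:height.xi}
h(x)\leq C\log q\qquad\text{for }x\in\Xi\cup(\Xi-\Xi).
\end{equation}

The \emph{dual walk} started at $x_0=x\in\Xi$ is defined by
\[
x_k=a_kx_{k-1}-z_k,\qquad x_k\in F,\quad z_k\in L.
\]
We write $\PP_x$ and $\E_x$ for its law and expectation. Each multiplier permutes the non-trivial characters of $U$, so the dual walk stays in $\Xi$ and preserves counting measure. The \emph{digits} $z_k$ lie in a finite set $\mathcal D$ that does not depend on $U$. If $x_{k-1}$ is not active, then $z_k=0$.

Let $N_n$ be the number of $k$ with $0\leq k<n$ and $x_k$ active.

\begin{Prop}\label{p:fourier}
There is a constant $0<\rho<1$ such that the functions $f_n(x)=\E_x\rho^{N_n}$ satisfy
\[
4D_U(n)^2\leq\sum_{x\in\Xi}f_n(x)^{4/3}.
\]
\end{Prop}
\begin{proof}
For each multiplier $a$, choose a map $ax+b_a$ in the support of $\mu$, and put
\[
\varphi(x,a)=\bigl|\E[\chi_x(b-b_a)\mid a]\bigr|\leq1.
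\]
This is continuous in $x\in K_{\mathbb R}/L$. If it equals $1$ for every multiplier, then $\chi_x$ is trivial on $\Delta_1=\Delta$. The active points avoid a neighborhood of $0$ in the torus. By compactness, there is $0<\rho<1$ with $\E\varphi(x,a)\leq\rho^2$ for all active $x$. Successive conditioning shows that $\Phi=\prod_{k=1}^n\varphi(x_{k-1},a_k)$ satisfies $\E_x[\Phi\rho^{-2N_n}]\leq1$.

Reversing the order of the maps, we see that the walk on $U$ started at $X_0$ has at time $n$ the law of $A_nX_0+\sum_{k=1}^nA_{k-1}b_k$. Given the multipliers, the $b_k$ are independent. So if $x\in\Xi$ represents $\chi\in\wh U$, then $|\E\chi(X_n)|\leq\E_x\Phi$. By H\"older's inequality and $\Phi^3\leq\Phi$,
\[
\E_x\Phi\leq\bigl(\E_x[\Phi^3\rho^{-2N_n}]\bigr)^{1/3}\bigl(\E_x\rho^{N_n}\bigr)^{2/3}\leq f_n(x)^{2/3}.
\]
Now apply \eqref{eq:ubl}.
\end{proof}

The next proposition will let us replace the exponent $4/3$ by any fixed exponent. Norms of functions are taken with respect to counting measure on $\Xi$.

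\begin{Prop}\label{p:bootstrap}
Let $n,n'\geq0$.
\begin{enumerate}
\item We have $f_{n+n'}\leq\|f_{n'}\|_\infty f_n$.
\item Let $1<s,t<\infty$ and define $u$ by $1-\frac1u=(1-\frac1s)(1-\frac1t)$. If $\|f_n\|_s\leq1$ and $\|f_{n'}\|_t\leq1$, then $\|f_{n+n'}\|_u\leq1$.
\end{enumerate}
\end{Prop}
\begin{proof}
The Markov property gives $f_{n+n'}(x)=\E_x[\rho^{N_n}f_{n'}(x_n)]$, and the first item follows. For the second, put $g(x)=\E_x[f_{n'}(x_n)^t]$. Then $\|g\|_1\leq1$, because counting measure is invariant. H\"older's inequality and $\rho<1$ give $f_{n+n'}\leq f_n^{1-1/t}g^{1/t}$. Since $\frac1u=\frac1s(1-\frac1t)+\frac1t$, another application of H\"older's inequality finishes the proof.
\end{proof}

\subsection{Counting characters}
Put $T_0=0$, and let $T_i$ be the first time $k>T_{i-1}$ at which $x_k$ is active. These times are almost surely finite, since $0\notin\Xi$ and there is an expanding embedding. For $n\geq1$, put
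\[
M_n=\min\{i\mid T_i\geq n\},\qquad Z_n=\prod_{i=1}^{M_n}\bigl(\min\{T_i,n\}-T_{i-1}\bigr).
\]
We refer to the factors of $Z_n$ as the \emph{gaps}. They are positive integers with sum $n$. Note that $M_n-1\leq N_n\leq M_n\leq n$.

The following is a weighted form of the digit counting in~\cite{CDG}.

\begin{Prop}\label{p:count}
There are constants $0<\eta_0<1$ and $C_0\geq1$ such that, with $\ell=\lceil C_0\log q\rceil$:
\begin{enumerate}
\item $\PP_x(T_1>\ell)\leq q^{-4}$ for all $x\in\Xi$;
\item $\sum_{x\in\Xi}\E_x\bigl[\eta_0^{M_n}Z_n^{-2}\bigr]\leq2$ for all $n\geq\ell$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix an expanding embedding $\sigma$. By \eqref{eq:liouville} and \eqref{eq:height.xi}, there is a constant $C'$ with $|\sigma(y)|\geq q^{-C'}$ for all nonzero $y\in\Xi\cup(\Xi-\Xi)$.

If $T_1>\ell$, then $x_\ell=a_2\cdots a_\ell x_1$ and $\|x_\ell\|<1$, whence $|\sigma(a_2\cdots a_\ell)|\leq q^{C'}$. For large $C_0$, this has probability at most $q^{-4}$ by \eqref{eq:hoeffding}. This proves the first item.

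For the second, drive the walks from all $x\in\Xi$ by the same multipliers. For large $C_0$, the event
\[
|\sigma(A_n)|>q^{C'}\operatorname{diam}F
\]
fails with probability at most $1/q$. So its complement contributes at most $1$ to the sum.

Fix multipliers for which the event holds. If the walks from $x$ and $x'$ have the same digits $z_1,\ldots,z_n$, then $x_n-x_n'=A_n(x-x')$. Thus $|\sigma(x-x')|<q^{-C'}$, and so $x=x'$. The only digits up to time $n$ that can be nonzero are the $z_{T_i+1}$ with $0\leq i<M_n$. Hence $x$ is determined by $M_n$, the list of gaps and $M_n$ elements of $\mathcal D$. Taking $\eta_0=1/(4|\mathcal D|)$, we obtain
\[
\sum_{x\in\Xi}\eta_0^{M_n}Z_n^{-2}\leq\sum_{M\geq1}\Bigl(\eta_0|\mathcal D|\sum_{t\geq1}t^{-2}\Bigr)^M\leq1.\qedhere
\]
\end{proof}

\subsection{A potential on the dual module}
In this subsection we assume that $r\geq2$. Our goal is to bound a positive moment of $Z_n$. Put
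\[
\kappa=261+d+\log(1/\delta),\qquad\gamma=r\log320,\qquad u_j=64^j\quad(j\geq0).
\]
For an embedding $\sigma$, a number $u\geq1$ and $x\in K$, define
\[
H_{\sigma,u}(x)=\inf_{\beta\in K}\max\bigl\{h(\beta),\ \kappa u+\log|\sigma(x-\beta)|\bigr\},
\]
where $\log0=-\infty$. We say that $x$ is \emph{$(\sigma,u)$-approximable} if $H_{\sigma,u}(x)<u$. This means that there is $\beta\in K$ with
\begin{equation}\label{eq:approx}
h(\beta)<u\qquad\text{and}\qquad|\sigma(x-\beta)|<e^{-(\kappa-1)u}.
\end{equation}
The \emph{potential} of $x$ is
\[
G(x)=\sum_{\sigma\text{ expanding}}\ \sum_{j\geq0}\min\Bigl\{1,\frac{H_{\sigma,u_j}(x)}{u_j}\Bigr\}.
\]
It is a smoothed count of the scales at which $x$ is not approximable.

\begin{Prop}\label{p:potential}
Let $x\in K$ and $u\geq1$.
\begin{enumerate}
\item If $|\sigma(x)|\leq e^{-\kappa u}$, then $H_{\sigma,u}(x)=0$.
\item If $a$ is a multiplier and $z\in\mathcal D$, then $|H_{\sigma,u}(ax-z)-H_{\sigma,u}(x)|\leq C$.
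\item If $x\in\Xi$, then $0\leq G(x)\leq C\log\log q$.
\end{enumerate}
\end{Prop}
\begin{proof}
Clearly $H_{\sigma,u}\geq0$. Taking $\beta=0$ gives the first item. For the second, note that $\beta\mapsto a\beta-z$ is a bijection of $K$. It changes heights by a bounded amount, by \eqref{eq:height}, and it multiplies differences by $a$. Finally, taking $\beta=x$ gives $H_{\sigma,u}(x)\leq h(x)$. Therefore $G(x)\leq C\log(2+h(x))$, and the third item follows from \eqref{eq:height.xi}.
\end{proof}

We next show that the approximable points of an orbit of $\Gamma$ form small, widely separated clusters.

\begin{Prop}\label{p:gap}
Let $x\in K$, $u\geq1$ and $A,A'\in\Gamma$. Suppose that $Ax$ and $A'x$ are $(\sigma,u)$-approximable and that $|\sigma(Ax)|,|\sigma(A'x)|\geq\delta$. If $h(A'/A)\leq128u$, then $h(A'/A)\leq2u$.
\end{Prop}
\begin{proof}
Let $\beta$ and $\beta'$ approximate $Ax$ and $A'x$ as in \eqref{eq:approx}. They are nonzero, because $e^{-(\kappa-1)u}\leq\delta$. Put $\alpha=A'/A$. From
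\[
\alpha\beta-\beta'=\alpha(\beta-Ax)+(A'x-\beta')
\]
and \eqref{eq:liouville}, we get $|\sigma(\alpha\beta-\beta')|\leq2e^{(129-\kappa)u}$. On the other hand, $h(\alpha\beta-\beta')\leq130u+d\log2$. Since $(\kappa-259)u>(d+1)\log2$, Liouville's inequality forces $\alpha\beta=\beta'$. Thus $h(\alpha)\leq h(\beta)+h(\beta')\leq2u$.
\end{proof}

\begin{Prop}\label{p:sparse}
Let $x\in K$ and $J\geq0$. Let $\mathcal A\subseteq\Gamma$ have diameter at most $2u_J$, and suppose that $|\sigma(Ax)|\geq\delta$ for all $A\in\mathcal A$. Let $\nu_J(A)$ be the number of $j$ with $0\leq j<J$ such that $Ax$ is not $(\sigma,u_j)$-approximable. Then
\[
\sum_{A\in\mathcal A}e^{-\gamma\nu_J(A)}\leq C\,2^J.
\]
\end{Prop}
\begin{proof}
Let $\Sigma_J$ be the supremum of the sum over all such $x$ and $\mathcal A$. Northcott's theorem gives $\Sigma_0\leq C$. Let $J\geq1$, so that $2u_J=128u_{J-1}$.

By Proposition~\ref{p:gap}, the $A\in\mathcal A$ for which $Ax$ is $(\sigma,u_{J-1})$-approximable form a set of diameter at most $2u_{J-1}$. On this set $\nu_J=\nu_{J-1}$, so it contributes at most $\Sigma_{J-1}$.

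By Proposition~\ref{p:cover}, the rest of $\mathcal A$ is a union of at most $320^r=e^\gamma$ sets of diameter at most $2u_{J-1}$. On these sets $\nu_J=\nu_{J-1}+1$, so together they also contribute at most $\Sigma_{J-1}$. Hence $\Sigma_J\leq2\Sigma_{J-1}$.
\end{proof}

We come to the central estimate. It says that a long gap is paid for by a rise in the potential.

\begin{Prop}\label{p:drift}
Put $\tau=T_1$. For all $x\in\Xi$,
\[
\E_x\Bigl[\tau^{1/6}e^{-\gamma(G(x_\tau)-G(x))}\Bigr]\leq C.
\]
\end{Prop}
\begin{proof}
Assume first that $x$ is not active. Then $x_k=A_kx$ for all $k\leq\tau$. Define $s>1$ by
\[
\max_{\sigma\text{ expanding}}|\sigma(x)|=\delta e^{1-s},
\]
and let $\sigma_0$ attain the maximum. If $\tau=t$, then $\log|\sigma_0(A_{t-1})|<s$. So, by \eqref{eq:hoeffding}, there is a constant $C_1$ such that $\PP_x(\tau=t)\leq Ce^{-ct}$ for all $t>C_1s$. For an expanding embedding $\sigma$, consider the event
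\[
E_\sigma=\{\tau\leq C_1s\ \text{and}\ |\sigma(x_\tau)|\geq\delta\}.
\]
Let $E$ be the event that none of the $E_\sigma$ occurs.

We begin with the contribution of $E$. Since $x_\tau$ is active and $x$ is not, some embedding $\sigma$ satisfies $|\sigma(x_\tau)|\geq\delta$ and $|\sigma(A_\tau)|>1$. This embedding is not isometric. As $\mu$ is non-critical, on $E$ either $\tau>C_1s$ or this embedding is contracting. For a contracting embedding, $\PP(|\sigma(A_t)|>1)\leq2e^{-ct}$ by \eqref{eq:hoeffding}. Hence $\PP_x(E,\ \tau=t)\leq Ce^{-ct}$ for all $t$. By Proposition~\ref{p:potential}(2),
\[
|G(x_\tau)-G(x)|\leq d\sum_{j\geq0}\min\{1,C\tau/u_j\}\leq C\log(2\tau).
\]
So $E$ contributes at most $C\sum_{t\geq1}(2t)^Ce^{-ct}$, which is a constant.

Now fix an expanding embedding $\sigma$ and work on $E_\sigma$. Let $J$ be the number of $j\geq0$ with $\kappa u_j\leq s-1$. Then
\begin{equation}\label{eq:J}
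s\leq(\kappa+1)u_J\qquad\text{and}\qquad2^J\leq2s^{1/6}.
\end{equation}
By Proposition~\ref{p:potential}(1), all the terms of $G(x)$ with $j<J$ vanish. The terms of $G(x_\tau)$ with $j<J$ add up to at least $\nu_J(A_\tau)$, in the notation of Proposition~\ref{p:sparse}. By Proposition~\ref{p:potential}(2) and \eqref{eq:J}, the terms with $j\geq J$ change in total by at most $C\sum_{j\geq J}s/u_j$, which is bounded. Therefore
\begin{equation}\label{eq:rise}
G(x_\tau)-G(x)\geq\nu_J(A_\tau)-C\qquad\text{on }E_\sigma.
\end{equation}

Let $\mathcal A$ be the set of values that $A_\tau$ takes on $E_\sigma$. Each $A\in\mathcal A$ satisfies $|\sigma(Ax)|\geq\delta$, and hence $\log|\sigma(A)|\geq s-1$. Proposition~\ref{p:hit} gives $\PP_x(A_\tau=A)\leq Cs^{-1/3}$. Also $h(A)\leq Cs$, because $\tau\leq C_1s$. By \eqref{eq:J} and Proposition~\ref{p:cover}, $\mathcal A$ is a union of a bounded number of sets of diameter at most $2u_J$. It follows from \eqref{eq:rise} and Proposition~\ref{p:sparse} that $E_\sigma$ contributes at most
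\[
Cs^{1/6}s^{-1/3}\sum_{A\in\mathcal A}e^{-\gamma\nu_J(A)}\leq Cs^{-1/6}\,2^J.
\]
This is bounded, by \eqref{eq:J}.

Finally, let $x$ be active. Proposition~\ref{p:potential}(2) gives $|G(x_1)-G(x)|\leq C$. If $x_1$ is active, then $\tau=1$. Otherwise $\tau\leq2(\tau-1)$, and we apply the previous case to the walk started at $x_1$.
\end{proof}

\begin{Cor}\label{c:moment}
There are constants $0<\eta_1<1$ and $C_2$ such that
\[
\E_x\bigl[\eta_1^{M_n}Z_n^{1/6}\bigr]\leq(\log q)^{C_2}
\]
for all $x\in\Xi$ and $n\geq1$.
\end{Cor}
\begin{proof}
Let $1/\eta_1>1$ be a valid constant in Proposition~\ref{p:drift}. By the strong Markov property,
\[
Y_i=\eta_1^i\,e^{-\gamma G(x_{T_i})}\prod_{k=1}^i(T_k-T_{k-1})^{1/6}
\]
is a supermartingale for the filtration generated by the walk up to the times $T_i$, and $Y_0\leq1$. As $M_n$ is a bounded stopping time for this filtration, $\E_xY_{M_n}\leq1$. By Proposition~\ref{p:potential}(3), we have $Y_{M_n}\geq\eta_1^{M_n}Z_n^{1/6}(\log q)^{-C_2}$ for a suitable constant $C_2$.
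\end{proof}

\section{Mixing times}
\label{sec:mixing}

We keep the notation of Section~\ref{sec:dual}. Playing the two moments of $Z_n$ against each other removes the gaps from our estimates.

\begin{Prop}\label{p:two.norms}
Suppose that $r\geq2$. There are constants $q_0$ and $0<\theta\leq1$ such that, if $q\geq q_0$, then some $n_0\leq C\log q$ satisfies
\[
\|f_{n_0}\|_{13/\theta}\leq(\log q)^C\qquad\text{and}\qquad\|f_{n_0}\|_\infty\leq(\log q)^{-\theta}.
\]
\end{Prop}
\begin{proof}
Put $\eta=\min\{\eta_0,\eta_1/2,\rho\}$, and define $\theta$ by $\rho=\eta^\theta$. Let $k=\lceil6C_2+12\rceil$ and $n_0=k\ell$, with $\ell$ as in Proposition~\ref{p:count}. Write $M=M_{n_0}$, $Z=Z_{n_0}$ and $g(x)=\E_x\eta^M$. Since $N_{n_0}\geq M-1$, Jensen's inequality gives
\begin{equation}\label{eq:f.g}
f_{n_0}\leq\rho^{-1}g^\theta.
\end{equation}

By H\"older's inequality,
\[
g(x)^{13}\leq\bigl(\E_x[\eta^MZ^{1/6}]\bigr)^{12}\,\E_x[\eta^MZ^{-2}].
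\]
Corollary~\ref{c:moment} and Proposition~\ref{p:count}(2) now give $\sum_{x\in\Xi}g(x)^{13}\leq2(\log q)^{12C_2}$. With \eqref{eq:f.g}, this proves the first inequality.

By Proposition~\ref{p:count}(1), all the gaps are at most $\ell$, except with probability $n_0q^{-4}$. For $1\leq t\leq\ell$, concavity of the logarithm gives $2t\geq1+t\geq(1+\ell)^{t/\ell}$. The gaps have sum $k\ell$. So if none of them exceeds $\ell$, then $2^MZ\geq\ell^k\geq(\log q)^k$, and hence
\[
\eta^M\leq\eta_1^MZ^{1/6}(\log q)^{-k/6}.
\]
Corollary~\ref{c:moment} yields $g(x)\leq(\log q)^{-2}+n_0q^{-4}$. For large $q$, the second inequality follows from \eqref{eq:f.g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $U$ be the quotient of $V$ given by Proposition~\ref{p:split}, and put $q=q_0|V|$, where $q_0$ is a sufficiently large fixed integer. We shall find $n$ with
\begin{equation}\label{eq:goal}
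\sum_{x\in\Xi}f_n(x)^{4/3}\leq(\log q)^{-4},
\end{equation}
where $n\leq C\log q$ if $r\geq2$ and $n\leq C\log q\log\log q$ if $r=1$. This suffices. Indeed, Proposition~\ref{p:fourier} then gives $2D_U(n)\leq(\log q)^{-2}$. Proposition~\ref{p:split} gives
\[
\overline D_V(n+n')\leq(\log q)^{-2}+|V|^{-2}\leq1/\log|V|<1
\]
for all $n'\geq C\log|V|$. Since $|V|\geq3$, we also have $\log q\leq C\log|V|$ and $\log\log q\leq C\log\log|V|$.

Suppose that $r\geq2$, and let $n_0$ be as in Proposition~\ref{p:two.norms}. By Proposition~\ref{p:bootstrap}(1), each further $n_0$ steps multiply $f_n$ by at most $(\log q)^{-\theta}$. So $\|f_{n_1}\|_{13/\theta}\leq1$ for some bounded multiple $n_1$ of $n_0$. By Proposition~\ref{p:bootstrap}(2) and induction on $j$,
\[
\|f_{jn_1}\|_{s_j}\leq1,\qquad\text{where}\quad1-\frac1{s_j}=\Bigl(1-\frac\theta{13}\Bigr)^j.
\]
Fix $j$, depending only on $\theta$, with $s_j\leq4/3$. Then $\sum_xf_{jn_1}(x)^{4/3}\leq1$. After $\lceil3/\theta\rceil n_0$ more steps, \eqref{eq:goal} holds by Proposition~\ref{p:bootstrap}(1). This proves the first item.

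For $r=1$, we use the block argument of~\cite{CDG}. Put $m=\ell+1$. H\"older's inequality, applied to $k$ consecutive blocks of length $m$, and the invariance of counting measure give
\[
\sum_{x\in\Xi}f_{km}(x)\leq\sum_{x\in\Xi}\E_x\rho^{kN_m}.
\]
The event $N_m=0$ contributes at most $q^{-3}$, by Proposition~\ref{p:count}(1). If $N_m\geq1$, then $M_m\leq2N_m$, and so $kN_m\geq k/2+kM_m/4$. Choose $k\leq C\log\log q$ with $\rho^{k/4}\leq\eta_0m^{-3}$. Since $Z_m\leq m^{M_m}$, we have $\rho^{kN_m}\leq m^{-6}\eta_0^{M_m}Z_m^{-2}$ whenever $N_m\geq1$. Proposition~\ref{p:count}(2) now bounds the sum by $2m^{-6}+q^{-3}$. As $f_{km}\leq1$, this gives \eqref{eq:goal} with $n=km$.
\end{proof}

We turn to the lower bound. The test function below is the analogue of the one used in~\cite{CDG} for the moduli $2^m-1$.

\begin{proof}[Proof of Theorem~\ref{t:rank.one}]
Put $B=\prod_\sigma\max\{1,|\sigma(a)|\}$. Then $B>1$, since $|\Nm(a)|\geq1$ and no conjugate of $a$ has absolute value $1$. The latter property also gives
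\begin{equation}\label{eq:norm}
cB^m\leq|\Nm(a^m-1)|\leq CB^m\qquad(m\geq1).
\end{equation}
As $|V_m|=|\Nm(a^m-1)|$, the first assertion follows.

Fix a nonzero element $y$ of the lattice $\Lambda^*=\{y\in K\mid\Tr(y\Lambda)\subseteq\Z\}$. For $j\geq0$, define a character of $V_m$ by
\[
\psi_j(v)=\exp\Bigl(2\pi i\Tr\frac{a^jyv}{a^m-1}\Bigr).
\]
Then $\psi_{j+1}=a\psi_j$ and $\psi_{j+m}=\psi_j$. We claim that $\psi_0,\ldots,\psi_{m-1}$ are distinct when $m$ is large. If not, then $\psi_{m'}=\psi_0$ for a proper divisor $m'$ of $m$. So $y(a^{m'}-1)/(a^m-1)$ is a nonzero element of $\Lambda^*$. Its norm is $O(B^{-m/2})$ by \eqref{eq:norm}, whereas the norms of nonzero elements of $\Lambda^*$ are bounded away from $0$. This proves the claim. Consequently, $\Psi=\sum_{j=0}^{m-1}\psi_j$ has mean square $m$ under the uniform distribution, and the set
\[
S=\{v\in V_m\mid\operatorname{Re}\Psi(v)\geq m^{3/4}/2\}
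\]
has uniform measure at most $4m^{-1/2}$.

For $0\leq j<m$, every conjugate of $a^j/(a^m-1)$ has absolute value at most $Ce^{-c\min\{j,m-j\}}$. Therefore
\begin{equation}\label{eq:summable}
\sum_{j=0}^{m-1}|\psi_j(b)-1|\leq C\qquad\text{whenever }P(b)>0.
\end{equation}
The numbers $p_j=\sum_bP(b)\psi_j(b)$ are real and lie in $[2P(0)-1,1]$. By \eqref{eq:summable}, there is a constant $C_3>0$ with $\prod_{j=0}^{m-1}p_j\geq e^{-C_3}$.

Condition on the multipliers. Then $X_n=\sum_{k=1}^n\pm a^{s_k}b_k$ with fixed signs and exponents, and with independent $b_k\sim P$. The inequality of arithmetic and geometric means gives
\[
\E\Psi(X_n)=\sum_{j=0}^{m-1}\prod_{k=1}^np_{j+s_k}\geq m\Bigl(\prod_{j=0}^{m-1}p_j\Bigr)^{n/m}\geq me^{-C_3n/m}.
\]
This is at least $m^{3/4}$ if $n\leq m\log m/(4C_3)$. By \eqref{eq:summable}, changing one $b_k$ changes $\Psi(X_n)$ by a bounded amount. So $\operatorname{Re}\Psi(X_n)$ differs from its mean by a sum of $n$ bounded martingale differences, and has variance $O(n)$. Chebyshev's inequality gives $\PP(X_n\notin S)=O(m^{-1/2}\log m)$. The bound is uniform in the multipliers, and the theorem follows.
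\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:matrix}]
A simple quotient of the $\mathbb Q[A]$-module $\mathbb Q^k$ can be identified with a number field $K=\mathbb Q(a)$, on which $A$ acts as multiplication by an eigenvalue $a$. Let $R=\Z[a]$, and let $\Lambda$ be the image of $\Z^k$ in $K$. Then $a$ and the image of $P$ satisfy the hypotheses of Theorem~\ref{t:rank.one}. If $q=|V_m|$, then $V_m$ is a quotient of $(\Z/q\Z)^k$. The quotient map carries one walk to the other, preserves uniform distributions and does not increase total variation distance. Since $\log q$ has order $m$, the result follows.
\end{proof}

\begin{Rmk}
The constants in our upper and lower bounds do not match, and we do not prove that the chains of Theorem~\ref{t:integers} have a cutoff along every sequence of moduli. Over a general number field, we also leave open the critical case, in which some embedding has $\lambda_\sigma=0$ without being isometric. That case cannot occur for integer multipliers.
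\end{Rmk}

\end{document}
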